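\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\col}{col}

\begin{document}

\title[The size of isometrically embedded snowflakes]
{The size of snowflakes that embed isometrically into $n$-dimensional Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30L05; 46B85; 52A21; 52C10}

\begin{abstract}
Let $N(n,\alpha)$ be the largest cardinality of a metric space whose $\alpha$-snowflake embeds isometrically into some $n$-dimensional normed space. The known upper bounds are doubly exponential in $n$. We prove that $\log N(n,\alpha)$ has order $n\log n$ for every fixed $\alpha\in(0,1)$. The lower bound is attained by ultrametric spaces. For $n\ge4$ we also show that $\log N(n,\alpha)$ has order $n/(1-\alpha)$ as $\alpha\to1$. For Euclidean targets the latter order is correct uniformly in $n\ge4$ and $\alpha\ge1/2$.
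\end{abstract}

\maketitle

\section{Introduction}

By classical constructions of Fr\'echet and Kuratowski, every metric space is isometric to a subset of a Banach space; see the survey \cite{Hei}. Once the target has finite dimension, a condition on the distances may limit even the number of points. The basic example is Petty's theorem \cite{Pet}, which rests on a volume argument of Danzer and Gr\"unbaum \cite{DG}: an equilateral subset of an $n$-dimensional normed space has at most $2^n$ points.

For $\alpha\in(0,1)$, the \emph{$\alpha$-snowflake} of a metric space $(X,d)$ is $(X,d^\alpha)$. Assouad \cite{Ass} showed that snowflakes of doubling spaces have bi-Lipschitz embeddings into Euclidean spaces. For isometric embeddings, Le Donne, Rajala and Walsberg \cite[Theorem~1.1]{LRW} proved the opposite: if $(X,d^\alpha)$ is isometric to a subset of an $n$-dimensional normed space, then the cardinality $\#X$ is bounded in terms of $n$ and $\alpha$. We write $N(n,\alpha)$ for the best such bound, and $N_E(n,\alpha)$ for the best bound when the target is Euclidean.

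The proof in \cite{LRW} shows that a snowflake has no angle close to $\pi$ and then applies a theorem of Erd\H os and F\"uredi \cite{EF}. This approach was developed by Zolotov \cite{Zol} and by Durand-Cartagena and Tyson \cite{DT}. The angle estimate of \cite[Section~2]{DT}, combined with \cite{EF}, gives
\begin{equation}\label{eq:old}
 \log_2 N_E(n,\alpha)\le \Big(\frac{4\pi}{\arccos(2^\alpha-1)}\Big)^{n-1}.
\end{equation}
To our knowledge no better dependence on $n$ was known, for Euclidean or for general norms. Sets that merely avoid angles close to $\pi$ can indeed be doubly exponentially large \cite{EF}.

The purpose of this paper is to find the true order of growth. In view of Petty's theorem one might expect it to be exponential in $n$. This turns out to be right for Euclidean spaces and wrong in general. Throughout, $c$ and $C$ are positive absolute constants whose values may change between statements.

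\begin{theorem}\label{thm:main}
For all $n\ge1$ and $\alpha\in(0,1)$,
\[
 c\,n\log(2n)\le \log N(n,\alpha)\le \frac{C}{1-\alpha}\,n\log(2n).
\]
\end{theorem}

The examples behind the lower bound do not depend on $\alpha$. Recall that a metric is an \emph{ultrametric} if $d(x,y)\le\max\{d(x,z),d(z,y)\}$ for all $x,y,z$. Positive powers of ultrametrics are ultrametrics, so an ultrametric space is an $\alpha$-snowflake for every $\alpha$. Let $U(n)$ be the largest cardinality of an ultrametric subset of an $n$-dimensional normed space.

\begin{theorem}\label{thm:ultra}
For all sufficiently large $n$,
\[
 n^{n/120}\le U(n)\le (Cn\log n)^n .
\]
\end{theorem}

Our last theorem concerns the dependence on the exponent.

\begin{theorem}\label{thm:alpha}
Let $n\ge4$. Then
\begin{align}
 \frac{cn}{1-\alpha}&\le\log N(n,\alpha)\le\frac{Cn}{1-\alpha}+e^{Cn^2}
 &&\text{for }0<\alpha<1,\label{eq:gen}\\
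 \frac{cn}{1-\alpha}&\le\log N_E(n,\alpha)\le\frac{Cn}{1-\alpha}
 &&\text{for }\tfrac12\le\alpha<1.\label{eq:euc}
\end{align}
Both upper bounds hold for all $n\ge1$ and $\alpha\in(0,1)$.
\end{theorem}

\begin{remark}
For general norms these results give the order of $\log N(n,\alpha)$ when either variable is fixed (with $n\ge4$), but not when the two vary together. For $n\ge4$ they give the lower bound $cn(\log n+\frac1{1-\alpha})$. We expect this to be the joint order, but we have not proved it. Some restriction on $n$ is needed in \eqref{eq:euc}, because \eqref{eq:old} gives $\log N_E(2,\alpha)\le C(1-\alpha)^{-1/2}$.
\end{remark}

We close the introduction with some comments on the proofs. An angle bound ignores the fact that the triangle inequality in a snowflake becomes much stronger for triangles with one very short side. We exploit this on a large tree-like subset, supplied by a theorem of Mendel and Naor \cite{MN}. All scales of the subset can be magnified to unit size at once without creating collisions, and a single comparison of volumes finishes the proof. The lower bound in Theorem~\ref{thm:ultra} starts from a Euclidean tree whose levels are nearly orthogonal. We add coordinates in $\ell_1^m$ that absorb the errors, and then build a norm from the resulting points. Exactness of the embedding is essential here, since arbitrarily large ultrametric spaces embed with bounded distortion in a fixed dimension; see, for instance, \cite[Proposition ``$k$-HST'', Section~2.4]{OR}.

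\section{Corollaries}

Theorem~\ref{thm:main} can be read as a sharp lower bound on the dimension of the target.

\begin{corollary}
Let $N\ge16$ and $\alpha\in(0,1)$. If the $\alpha$-snowflake of an $N$-point metric space embeds isometrically into a normed space $V$, then
\[
 \dim V\ge c(1-\alpha)\frac{\log N}{\log\log N}.
\]
For some $N$-point metric space there is such an embedding with $\dim V\le C\log N/\log\log N$.
\end{corollary}

\begin{proof}
For the first claim we may assume that $n=\dim V\le\log N$. Then $\log(2n)\le2\log\log N$, and the upper bound of Theorem~\ref{thm:main} applies. For the second, take $n=\lceil A\log N/\log\log N\rceil$ with $A\ge1$. Then $\log(2n)\ge\frac12\log\log N$, so $N(n,\alpha)\ge N$ if $A$ is a large absolute constant.
\end{proof}

Letting $\alpha\to1$ in \eqref{eq:gen} gives the following.

\begin{corollary}
For every $n\ge4$, the lower and upper limits of $(1-\alpha)\log N(n,\alpha)$ as $\alpha\to1$ lie between $cn$ and $Cn$.
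\end{corollary}

From now on we put $p=1/\alpha$ and $\eta=p-1$. We call a subset $X$ of a normed space an \emph{$\alpha$-set} if
\begin{equation}\label{eq:snow}
 \norm{x-y}^p\le\norm{x-z}^p+\norm{z-y}^p\qquad\text{for all }x,y,z\in X.
\end{equation}
The $\alpha$-sets are exactly the isometric images of $\alpha$-snowflakes. The space that is extremal in Petty's theorem shows no superexponential growth, as one sees from the colouring argument of Szekeres \cite{Sze}.

\begin{proposition}\label{prop:cube}
The largest $\alpha$-set in $\ell_\infty^n$ has $2^n$ points.
\end{proposition}

\begin{proof}
The set $\{0,1\}^n$ is equilateral, hence an $\alpha$-set. Conversely, let $X$ be an $\alpha$-set, and write $x\to_i y$ if $y_i-x_i=\norm{y-x}>0$. By \eqref{eq:snow}, the triangle inequality is strict for three distinct points of $X$, so $x\to_i y\to_i z$ is impossible. Assign to $x$ the set of indices $i$ such that $x\to_i y$ for some $y\in X$. Any two distinct points are joined by some arrow $\to_i$, and $i$ is then assigned to exactly one of them. Hence the assignment is injective.
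\end{proof}

\section{Proofs of the main results}

The first subsection collects the tools for the upper bounds. The next two prove Theorems~\ref{thm:main} and~\ref{thm:ultra}, and the last two prove Theorem~\ref{thm:alpha}. For the upper bounds it suffices to consider finite $\alpha$-sets.

\subsection{Geometric lemmas}\label{sec:lemmas}

Let $V$ be an $n$-dimensional normed space. A functional $f\in V^*$ \emph{norms} $v$ if $\norm f=1$ and $f(v)=\norm v$. We repeatedly use the volume bound: in a normed space of dimension at most $n$, a subset of a ball of radius $R$ with mutual distances at least $\delta$ has at most $(1+2R/\delta)^n$ points.

\begin{lemma}\label{lem:var}
Let $x\ne y$ and $z$ be points of an $\alpha$-set, and let $f$ norm $x-y$. Then
\[
 f(z-x)\le\norm{z-y}-\norm{x-y}\le\norm{x-z}\Big(\frac{\norm{x-z}}{\norm{x-y}}\Big)^{\eta}.
\]
If the set is ultrametric and $\norm{x-z}\le\norm{x-y}$, then $f(z-x)\le0$.
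\end{lemma}

\begin{proof}
The first inequality holds because $f(z-x)=f(z-y)-\norm{x-y}$, and it implies the last claim. The second follows from \eqref{eq:snow} and $(a^p+b^p)^{1/p}\le a(1+(b/a)^p)=a+b(b/a)^\eta$.
\end{proof}

Let $(Z,\rho)$ be a finite ultrametric space. A \emph{cluster} is a closed ball $Q$ with at least two points, and $\Delta_Q$ denotes its $\rho$-diameter. The \emph{children} of $Q$ are the classes of the equivalence relation $\rho(x,y)<\Delta_Q$ on $Q$. Each child is a cluster or a single point, so we obtain a rooted tree with leaves $Z$. Points in different children of $Q$ are at $\rho$-distance $\Delta_Q$.

We use the following theorem of Mendel and Naor \cite[Theorem~1.1]{MN}: for $\eps\in(0,1)$, every $N$-point metric space has a subset of at least $N^{1-\eps}$ points that is equivalent to an ultrametric space with distortion at most $128/\eps$. The further thinning in the next lemma follows Bartal, Linial, Mendel and Naor \cite{BLMN}. Put
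\[
 D=2^9 .
\]

\begin{lemma}\label{lem:tree}
Every finite nonempty $X\subset V$ has a subset $Z$, with an ultrametric $\rho$ on $Z$, such that
\[
 \log\#X\le\frac{62}{1-\alpha}\log\#Z,\qquad
 \frac{\rho(x,y)}D\le\norm{x-y}\le\rho(x,y)\quad(x,y\in Z),
\]
and such that, whenever a cluster $R$ lies $k\ge1$ generations below a cluster $Q$,
\begin{equation}\label{eq:gap}
 \frac{\Delta_R}{\Delta_Q}\le2^{-30k}\qquad\text{and}\qquad
 \Big(\frac{D^3\Delta_R}{\Delta_Q}\Big)^\eta\le2^{-30k}.
\end{equation}
\end{lemma}

\begin{proof}
Apply the quoted theorem with $\eps=1/2$ and round the ultrametric up to powers of $2$. We get $Y\subset X$ with $\#Y\ge(\#X)^{1/2}$ and an ultrametric $\rho$ on $Y$, with nonzero values in $2^{\mathbb Z}$, such that $\rho(x,y)/D\le\norm{x-y}\le\rho(x,y)$.

Let $T=\lceil30/(1-\alpha)\rceil\le31/(1-\alpha)$. For nonempty $W\subset Y$ and a residue $t$ modulo $T$, let $M_t(W)$ be the largest size of a subset of $W$ whose nonzero $\rho$-distances all have the form $2^j$ with $j\equiv t$. We claim that $\prod_tM_t(W)\ge\#W$. This is clear for a single point. Otherwise let $W$ have diameter $2^j$ and children $W_1,\dots,W_r$. Then $M_t(W)\ge M_t(W_i)$ for all $t$ and $i$, and $M_t(W)\ge\sum_iM_t(W_i)$ for $t\equiv j$. By induction,
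\[
 \prod_tM_t(W)\ge\sum_i\prod_tM_t(W_i)\ge\#W.
\]

Hence there is $Z\subset Y$ with $\#Z\ge(\#Y)^{1/T}$ in which all ratios of nonzero $\rho$-distances are powers of $2^T$. In $Z$ we have $\Delta_R/\Delta_Q\le2^{-Tk}$. Since $T\ge30$, $T\eta\ge30(1+\eta)$ and $D^3\le2^{30}$, this gives \eqref{eq:gap}.
\end{proof}

The last lemma is needed only for Theorem~\ref{thm:alpha}.

\begin{lemma}\label{lem:prod}
Let $S_1,\dots,S_L\subset V$ be finite nonempty sets of diameter at most $1$. Suppose that for every $i$ and all distinct $a,a'\in S_i$ there is $f\in V^*$ with $\norm f\le1$, $f(a-a')\ge1/D$ and
\[
 |f(b-b')|\le\frac{4^{i-j}}{2D}\qquad\text{for all }j>i\text{ and }b,b'\in S_j .
\]
Then $\prod_i\#S_i\le2^{13n}$.
\end{lemma}

\begin{proof}
After translations, $0\in S_i$ for all $i$. The set $A=\sum_i2^i\conv(S_i-S_i)$ is the unit ball of a norm on its span, and it contains every sum $\sum_i2^ia_i$ with $a_i\in S_i$. Suppose that two tuples $(a_j)$ and $(a_j')$ first differ at the index $i$, and take $f$ for $a_i,a_i'$. Then
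\[
 f\Big(\sum_j2^j(a_j-a_j')\Big)\ge\frac{2^i}D-\sum_{j>i}\frac{2^j4^{i-j}}{2D}\ge\frac{2^i}{2D},
\]
while $\sup_A|f|\le\sum_{j\le i}2^j+2^i/(2D)\le3\cdot2^i$. So the sums have mutual distances at least $1/(6D)$ in the norm defined by $A$. Their number is at most $(1+12D)^n\le2^{13n}$.
\end{proof}

\subsection{Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:ultra}}

We magnify all clusters to unit size. To keep the image small we magnify only along the light edges of the tree, in the sense of Sleator and Tarjan \cite{ST}.

\begin{proposition}\label{prop:magnify}
\leavevmode
\begin{enumerate}
\item[(a)] If $X\subset V$ is a finite $\alpha$-set and $Z$ is given by Lemma~\ref{lem:tree}, then $\#Z\le(1+4D\log_2\#Z)^n$.
\item[(b)] If $Z\subset V$ is finite and ultrametric, then $\#Z\le(1+2\log_2\#Z)^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (b) let $\rho(x,y)=\norm{x-y}$. In each cluster $Q$ choose a child of largest cardinality and call it \emph{heavy}. Let $o_Q\in Q$ be the point reached from $Q$ by passing repeatedly to the heavy child. Say that $Q$ is \emph{light for $x$} if $x$ lies in a child of $Q$ other than the heavy one. Such a child contains at most half of $Q$, so at most $\log_2\#Z$ clusters are light for a given $x$. Define
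\[
 \Phi(x)=\sum_{Q\text{ light for }x}\frac{x-o_Q}{\Delta_Q}.
\]
Then $\norm{\Phi(x)}\le\log_2\#Z$. By the volume bound, it suffices to show for $x\neq y$ that $\norm{\Phi(x)-\Phi(y)}$ is at least $1/(2D)$ in case (a) and at least $1$ in case (b).

Let $P$ be the smallest cluster containing $x$ and $y$. By symmetry we may assume that $P$ is light for $x$. Let $f$ norm $x-y$. For a cluster $Q$ that lies $k\ge1$ generations below $P$ and contains $x$ or $y$, put $\eps_Q=2^{-30k}$ in case (a) and $\eps_Q=0$ in case (b). We apply Lemma~\ref{lem:var} at $x$ with $f$, and at $y$ with $-f$. Together with \eqref{eq:gap} it gives
\begin{equation}\label{eq:deep}
 \frac{f(x-o_Q)}{\Delta_Q}\ge-\eps_Q\ \text{ if }x\in Q,\qquad
 \frac{f(o_Q-y)}{\Delta_Q}\ge-\eps_Q\ \text{ if }y\in Q.
\end{equation}

We now add up the contributions to $f(\Phi(x)-\Phi(y))$. A cluster $Q\supsetneq P$ is light for both points or for neither, so it contributes $f(x-y)/\Delta_Q>0$ or $0$. A cluster $Q\subsetneq P$ contributes at least $-\eps_Q$, by \eqref{eq:deep}. If $P$ is light for $y$, or if $y=o_P$, then $P$ contributes $f(x-y)/\Delta_P$. In the remaining case let $R\subsetneq P$ be the largest cluster inside $P$ that is light for $y$. Then $o_R=o_P$, and $P$ and $R$ together contribute
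\begin{align*}
 \frac{f(x-o_R)}{\Delta_P}+\frac{f(o_R-y)}{\Delta_R}
 &=\frac{f(x-y)}{\Delta_P}+\Big(\frac1{\Delta_R}-\frac1{\Delta_P}\Big)f(o_R-y)\\
 &\ge\frac{f(x-y)}{\Delta_P}-\eps_R.
\end{align*}
In every case
\[
 f(\Phi(x)-\Phi(y))\ge\frac{\norm{x-y}}{\Delta_P}-\sum_Q\eps_Q .
\]
In case (b) the right side equals $1$. In case (a) it is at least $1/D-2\sum_{k\ge1}2^{-30k}\ge1/(2D)$.
\end{proof}

In both cases $h=\log\#Z$ satisfies $h\le n\log(1+Ah)$ for an absolute constant $A\ge1$. Since $1+Ah\le2An(1+\frac h{2n})$, we get $h\le n\log(2An)+h/2$, that is,
\[
 h\le2n\log(2An).
\]
In case (a), Lemma~\ref{lem:tree} now gives the upper bound of Theorem~\ref{thm:main}. In case (b), substituting the bound on $h$ back into Proposition~\ref{prop:magnify} gives the upper bound of Theorem~\ref{thm:ultra}. \qed

\subsection{Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:ultra}}

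In this subsection $m$ is a sufficiently large integer, $|\cdot|$ is the Euclidean norm, and
\[
 k=\lfloor m^{1/7}\rfloor,\qquad L=\lfloor m/8\rfloor,\qquad \delta=3\sqrt{(\log m)/m}.
\]
We consider words in the alphabet $\{1,\dots,k\}$. Words of length less than $L$, including the empty word, are \emph{nodes}. Words of length $L$ are \emph{leaves}. The $i$-th letter of a leaf $x$ is $x_i$, and its prefix of length $i$ is $x|i$. A \emph{fork} is a triple $(\sigma,a,b)$, where $\sigma$ is a node and $a\ne b$ are letters. If two leaves $x,y$ first differ in position $j$, their fork is $(x|(j-1),x_j,y_j)$.

We will place an ultrametric on the $k^L$ leaves isometrically in a normed space of dimension $2m$. The first $m$ coordinates come from the next lemma.

\begin{lemma}\label{lem:frames}
There are vectors $u_{\sigma a}\in\R^m$, indexed by nodes $\sigma$ and letters $a$, such that:
\begin{enumerate}
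\item[(i)] for each $\sigma$, the vectors $u_{\sigma1},\dots,u_{\sigma k}$ are orthonormal;
\item[(ii)] $|\langle u_{\sigma a},u_{\tau b}\rangle|\le\delta$ whenever $\sigma$ is a proper prefix of $\tau$;
\item[(iii)] the vectors $u_{\sigma a}-u_{\sigma b}$ belonging to different forks $(\sigma,a,b)$ are at distance at least $\sqrt2\,k^{-1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\theta$ uniform on the unit sphere, a fixed unit vector $e$, and $0<\eps\le1$, we have
\[
 \mathbb P(|\langle\theta,e\rangle|>\delta)\le2e^{-m\delta^2/2},\qquad
 \mathbb P(|\theta-e|<\eps)\le m\eps^{m-1}.
\]
The first estimate is the standard bound for spherical caps. For the second, the cone from the origin over the cap lies in a cylinder of radius $\eps$ and height $1$, and the volume of the unit ball of $\R^{m-1}$ is at most $m$ times that of the unit ball of $\R^m$.

Treat the nodes in order of increasing length. At the node $\tau$ take a uniformly random orthonormal $k$-frame $(u_{\tau a})_a$. Each $u_{\tau a}$ and each $(u_{\tau a}-u_{\tau b})/\sqrt2$ is uniform on the sphere. Condition (iii) holds automatically for two forks at $\tau$. The prefixes of $\tau$ carry at most $kL$ vectors, and there are at most $k^{L+2}$ earlier forks. So the new frame violates (ii) or (iii) with probability at most
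\[
 2k^2L\,m^{-9/2}+k^{L+4}\,m\,k^{-(m-1)/4}<1 .
\]
Fix a frame that violates neither, and continue.
\end{proof}

For the other $m$ coordinates we need vectors in $\ell_1^m$ of which very many prescribed subfamilies behave like the unit vector basis of $\ell_1$. The use of stable random vectors for embeddings into $\ell_1^m$ goes back to Johnson and Schechtman \cite{JS}. A related statement in arbitrary normed spaces, with $\max|t_i|$ in place of $\sum|t_i|$, is \cite[Lemma~4]{NR}. For us the sum is essential.

\begin{lemma}\label{lem:cauchy}
Let $K\ge1$, and let $\mathcal S$ be a family of at most $K^{m/2}$ subsets of a finite set $I$, each with at most $m/2$ elements. Put $\beta=1/(2400K\log^2m)$. There are vectors $w_i\in\R^m$, $i\in I$, with $\norm{w_i}_1\le1$ and
\[
 \Big\lVert\sum_{i\in S}t_iw_i\Big\rVert_1\ge\beta\sum_{i\in S}|t_i|\qquad\text{for all }S\in\mathcal S,\ t\in\R^S.
\]
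\end{lemma}

\begin{proof}
Let $\xi\in\R^m$ have independent coordinates with the Cauchy density $1/(\pi(1+s^2))$, and let $M=4m\log m$. The probability that some coordinate exceeds $4m$ in absolute value is at most $1/(2\pi)$. For a single coordinate $\zeta$,
\[
 \mathbb E\big(|\zeta|\mathbf 1_{|\zeta|\le4m}\big)=\tfrac1\pi\log(1+16m^2)\le\log m.
\]
Markov's inequality therefore gives $\mathbb P(\norm\xi_1\le M)\ge1/2$. Let the $w_i$ be independent, each distributed as $\xi/M$ conditioned on this event.

Fix $S\in\mathcal S$ and $t\in\R^S$ with $\norm t_1=1$. For independent unconditioned copies $\xi_i$ of $\xi$, the sum $\sum_{i\in S}t_i\xi_i$ has the law of $\xi$, whose density is at most $\pi^{-m}$. The $\ell_1^m$-ball of radius $r$ has volume $(2r)^m/m!\le(2er/m)^m$. Hence
\[
 \mathbb P\Big(\Big\lVert\sum_{i\in S}t_iw_i\Big\rVert_1\le2\beta\Big)
 \le2^{\#S}\Big(\frac{4e\beta M}{\pi m}\Big)^m\le2^{m/2}(14\beta\log m)^m.
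\]
For each $S$ choose a $\beta$-net of the unit sphere of $\ell_1^S$ with at most $(3/\beta)^{m/2}$ points. The probability that the above event occurs for some $S$ and some point $t$ of its net is at most
\[
 K^{m/2}(6/\beta)^{m/2}(14\beta\log m)^m=(1176K\beta\log^2m)^{m/2}<1.
\]
Fix an outcome for which it never occurs. Since $\norm{w_i}_1\le1$, passing from a net point to an arbitrary point of the sphere loses at most $\beta$.
\end{proof}

Apply Lemma~\ref{lem:cauchy} with two indices for each node $\sigma$, and call the resulting vectors $w'_\sigma$ and $w''_\sigma$. For each pair of leaves, let $\mathcal S$ contain the set of indices of all nodes that are prefixes of one of the two leaves. These sets have at most $4L\le m/2$ elements. There are at most $k^{2L}\le k^{m/4}$ of them, so we can take $K=\sqrt k$. Define
\[
 w_{\sigma a}=\cos\Big(\frac{2\pi a}k\Big)w'_\sigma+\sin\Big(\frac{2\pi a}k\Big)w''_\sigma,
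 \qquad v_{\sigma a}=(u_{\sigma a},w_{\sigma a})\in\R^{2m}.
\]
Note that $\norm{w_{\sigma a}}_1\le2$.

\begin{lemma}\label{lem:expose}
Let $x,y$ be leaves that first differ in position $j$. There is a linear functional $f$ on $\R^{2m}$ such that:
\begin{enumerate}
\item[(i)] $f(v_{x|j}-v_{y|j})>f(v_{\tau a}-v_{\tau b})$ for every fork $(\tau,a,b)$ other than the fork of $x,y$;
\item[(ii)] for $j<i\le L$ and $\tau=x|(i-1)$, the function $a\mapsto f(v_{\tau a})$ has a strict maximum at $a=x_i$;
\item[(iii)] for $j<i\le L$ and $\tau=y|(i-1)$, the function $a\mapsto f(v_{\tau a})$ has a strict minimum at $a=y_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nodes appearing in (ii) and (iii) are pairwise distinct. Put $s=\delta k^2$. By Lemma~\ref{lem:cauchy} and the Hahn--Banach theorem, there is a functional $G$ on $\ell_1^m$ with $\norm G\le s/\beta$ such that, for $j<i\le L$,
\[
 \big(G(w'_\tau),G(w''_\tau)\big)=
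 \begin{cases}
 \phantom{-}s\,\big(\cos\frac{2\pi x_i}k,\ \sin\frac{2\pi x_i}k\big)&\text{if }\tau=x|(i-1),\\[3pt]
 -s\,\big(\cos\frac{2\pi y_i}k,\ \sin\frac{2\pi y_i}k\big)&\text{if }\tau=y|(i-1).
 \end{cases}
\]
Since $\delta k^3\le3m^{-1/14}\sqrt{\log m}$ and $m$ is large,
\begin{equation}\label{eq:Gsmall}
 8\norm G\le19200\,\delta k^{5/2}\log^2m<k^{-1/2}.
\end{equation}
Let $g=u_{x|j}-u_{y|j}$ and define $f(u,w)=\langle g,u\rangle+G(w)$.

For (i), put $g'=u_{\tau a}-u_{\tau b}$. We have $|g|=|g'|$, so Lemma~\ref{lem:frames}(iii) gives $\langle g,g-g'\rangle=\frac12|g-g'|^2\ge k^{-1/2}$. The four terms involving $G$ total at most $8\norm G$ in absolute value. Thus (i) follows from \eqref{eq:Gsmall}.

For (ii), note that $G(w_{\tau a})=s\cos(2\pi(a-x_i)/k)$. Also $|\langle g,u_{\tau a}\rangle|\le2\delta$ for every $a$, by Lemma~\ref{lem:frames}(ii). So for $a\ne x_i$,
\[
 f(v_{\tau x_i}-v_{\tau a})\ge s\Big(1-\cos\frac{2\pi}k\Big)-4\delta\ge\frac{8s}{k^2}-4\delta>0.
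\]
The same computation with the signs reversed proves (iii).
\end{proof}

We can now define the embedding and the norm. Let $0<t<1$. For leaves $x,y$ that first differ in position $j$, put $\rho(x,y)=t^j$. This is an ultrametric. Set
\[
 \iota(x)=\sum_{i=1}^Lt^iv_{x|i},\qquad
 \mu_{xy}=\frac{\iota(x)-\iota(y)}{\rho(x,y)}\quad(x\ne y).
\]
As $t\to0$, the vector $\mu_{xy}$ tends to $v_{x|j}-v_{y|j}$.

Fix $x\ne y$ and let $f$ be given by Lemma~\ref{lem:expose}. We claim that for all small $t$,
\begin{equation}\label{eq:max}
 f(\mu_{xy})>f(\mu_{x'y'})\qquad\text{whenever }x'\neq y'\text{ and }(x',y')\ne(x,y).
\end{equation}
If the two pairs have different forks, this follows from part (i) of the lemma. If they have the same fork, then
\[
 t^jf(\mu_{xy}-\mu_{x'y'})=f(\iota(x)-\iota(x'))+f(\iota(y')-\iota(y)).
\]
When $x'\ne x$, these two leaves first differ in a position $i>j$. The first term on the right is then a polynomial in $t$ whose lowest coefficient, $f(v_{x|i}-v_{x'|i})$, is positive by part (ii). Similarly, when $y'\ne y$, the second term is positive for small $t$ by part (iii). This proves \eqref{eq:max}. There are finitely many pairs, so we can fix one $t$ that works for all of them.

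Let $B$ be the convex hull of all the vectors $\mu_{xy}$. It is symmetric, so it is the unit ball of a norm on its span. By \eqref{eq:max}, the functional $f$ attains its maximum over $B$ at $\mu_{xy}$. This maximum is positive, because $f(\mu_{xy})>f(\mu_{yx})=-f(\mu_{xy})$. Therefore $\norm{\mu_{xy}}=1$, that is,
\[
 \norm{\iota(x)-\iota(y)}=\rho(x,y)\qquad\text{for all leaves }x\ne y.
\]

Given a large $n$, take $m=\lfloor n/2\rfloor$ and extend the norm to $\R^n\supset\R^{2m}$. We obtain
\[
 \log U(n)\ge L\log k=\Big(\frac1{112}+o(1)\Big)n\log n,
\]
which completes the proof of Theorem~\ref{thm:ultra}. Since $N(n,\alpha)\ge U(n)$, the lower bound of Theorem~\ref{thm:main} follows for large $n$. Proposition~\ref{prop:cube} covers the remaining values of $n$. \qed

\subsection{Proof of the upper bounds in Theorem~\ref{thm:alpha}}

Let $Z$ be a subset of an $\alpha$-set as in Lemma~\ref{lem:tree}, with $\#Z\ge2$. Starting from $Z$ and always passing to a largest child, we obtain clusters $Z=Q_1\supset\dots\supset Q_L$ and finally a point $x$. Write $\Delta_i=\Delta_{Q_i}$. Let $Y_i\subset Q_i$ consist of one point from each child of $Q_i$, chosen so that $x\in Y_i$. Then
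\[
 \#Z\le\prod_{i=1}^L\#Y_i,\qquad
 \frac{\Delta_i}D\le\norm{y-y'}\le\Delta_i\quad\text{for distinct }y,y'\in Y_i.
\]
We will apply Lemma~\ref{lem:prod} to the sets $S_i=Y_i/\Delta_i$. What has to be checked is that a functional norming $y-y'$, where $y,y'\in Y_i$, is small on $(z-z')/\Delta_j$, where $z,z'\in Y_j$ and $k:=j-i\ge1$.

\medskip
\textbf{Case (i): $V$ is Euclidean.}
For $y\in Y_i$ put $E(y)=\norm{y-z'}^2-\norm{y-z}^2$. If $y\ne x$, the two distances lie in $[\Delta_i/D,\Delta_i]$. By Lemma~\ref{lem:var} and \eqref{eq:gap} they differ by at most $2^{-30k}\Delta_j$. If $y=x$, then $|E(y)|\le\Delta_j^2$. In either case $|E(y)|\le2\cdot2^{-30k}\Delta_i\Delta_j$. Since $2\langle y-y',z-z'\rangle=E(y)-E(y')$, we obtain
\[
 \Big|\Big\langle\frac{y-y'}{\norm{y-y'}},\frac{z-z'}{\Delta_j}\Big\rangle\Big|
 \le2D\,2^{-30k}\le\frac{4^{-k}}{2D}.
\]
Lemma~\ref{lem:prod} gives $\#Z\le2^{13n}$, and Lemma~\ref{lem:tree} gives the upper bound in \eqref{eq:euc}.

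\medskip
\textbf{Case (ii): $V$ is arbitrary.}
Now Lemma~\ref{lem:var} gives only one-sided information, and only about pairs that contain $x$. We therefore pass first to a subset whose points all see the same directions.

Let $X\subset V$ be a finite $\alpha$-set. For distinct $a,b\in X$ let $e_{ab}=(a-b)/\norm{a-b}$, and fix a functional $f_{ab}$ norming it. Lemma~\ref{lem:var} says that
\begin{equation}\label{eq:onesided}
 f_{ab}(e_{ab'})\ge-\Big(\frac{\norm{a-b'}}{\norm{a-b}}\Big)^\eta\qquad(b,b'\in X\setminus\{a\}).
\end{equation}
Put $L_0=13n+1$ and $\eps=2^{-12}4^{-L_0}$. Partition each of the unit spheres of $V$ and $V^*$ into at most $(1+4/\eps)^n$ pieces of diameter at most $\eps$. The \emph{colour} $\col(a,b)$ is the pair of pieces containing $e_{ab}$ and $f_{ab}$. The number of colours is at most $K=(1+4/\eps)^{2n}\le e^{Cn^2}$. The \emph{type} of $a\in X$ is the set of all pairs
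\[
 \big(\col(a,b),\col(a,b')\big)\quad\text{with }b,b'\in X\setminus\{a\}\text{ and }
 \frac1D\le\frac{\norm{a-b}}{\norm{a-b'}}\le D.
\]
Some subset $X'\subset X$ with $\#X'\ge2^{-K^2}\#X$ consists of points of a single type. Apply Lemma~\ref{lem:tree} to $X'$, and define $x$ and $Y_i$ from the resulting set $Z$ as above. Let $\Lambda=2^{1/\eta}$.

\smallskip
\textbf{Claim.} For distinct $y,y'\in Y_i$ there is $a\in X\setminus\{x\}$ with
\[
 \col(x,a)=\col(y,y')\qquad\text{and}\qquad\frac{\Delta_i}{D^2\Lambda}\le\norm{x-a}\le D\Lambda\Delta_i.
\]

If $y=x$, take $a=y'$. Otherwise the pair $(\col(y,y'),\col(y,x))$ belongs to the type of $y$, and hence to the type of $x$. So there are $a,b\in X\setminus\{x\}$ with $\col(x,a)=\col(y,y')$ and $\col(x,b)=\col(y,x)$ whose distances from $x$ agree up to a factor $D$. In particular $\norm{e_{xb}+e_{xy}}\le\eps$, so both $f_{xy}(e_{xb})$ and $f_{xb}(e_{xy})$ are at most $-1/2$. By \eqref{eq:onesided}, $\norm{x-b}$ and $\norm{x-y}$ agree up to a factor $\Lambda$. The claim follows.

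\smallskip
Now let $i<j\le\min\{L,L_0\}$. Take distinct $y,y'\in Y_i$ and distinct $z,z'\in Y_j$. Let $a$ and $a'$ be the points that the claim provides for $(y,y')$ and $(z,z')$. By \eqref{eq:onesided} and \eqref{eq:gap},
\begin{align*}
 f_{yy'}(e_{zz'})\ge f_{xa}(e_{xa'})-2\eps
 &\ge-\Big(\frac{D^3\Lambda^2\Delta_j}{\Delta_i}\Big)^\eta-2\eps\\
 &\ge-4\cdot2^{-30k}-2\eps\ge-\frac{4^{-k}}{2D}.
\end{align*}
Exchanging $z$ and $z'$ gives $|f_{yy'}(e_{zz'})|\le4^{-k}/(2D)$. Thus Lemma~\ref{lem:prod} applies to the sets $S_i$ with $i\le\min\{L,L_0\}$. Each of them has at least two points, which forces $L<L_0$. Consequently $\#Z\le2^{13n}$, and
\[
 \log\#X\le K^2\log2+\frac{62}{1-\alpha}\,13n\log2.
\]
This is the upper bound in \eqref{eq:gen}. \qed

\subsection{Sharpness in the exponent}

It remains to prove the lower bounds in Theorem~\ref{thm:alpha}. As in the examples of Szekeres \cite{Sze} and Erd\H os and F\"uredi \cite{EF}, we take all subset sums of a lacunary sequence of vectors. The directions of these vectors follow a discrete version of Assouad's bi-Lipschitz embedding of the $\frac12$-snowflake of an interval into $\R^3$ \cite{Ass}. That embedding is lifted to $\R^4$ for a different problem in \cite{GM}.

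\begin{proposition}\label{prop:four}
If $M=8^q$ for an integer $q\ge1$ and $M\eta\le10^{-5}$, then Euclidean $\R^4$ contains an $\alpha$-set with $2^M$ points.
\end{proposition}

\begin{proof}
Fix a bijection $\omega\colon\{0,\dots,7\}\to\{0,1\}^3$, and put $h_l=8^{(l-q)/2}$. For $0\le i<M$ with base-$8$ expansion $i=\sum_{l<q}i_l8^l$, let $\gamma_i=\sum_{l<q}h_l\,\omega(i_l)\in\R^3$. For $i<j$ let $l(i,j)$ be the largest $l$ with $i_l\ne j_l$. Since $\sum_{t\ge1}8^{-t/2}<0.55$, we have $\norm{\gamma_i}_\infty<0.55$ and
\[
 \tfrac25h_l\le\norm{\gamma_i-\gamma_j}_\infty\le2h_l,\qquad l=l(i,j).
\]
Let $s_0=0$ and $s_i=s_{i-1}+6(1+\nu(i))$, where $8^{\nu(i)}$ is the largest power of $8$ dividing $i$. Put $r_i=e^{-s_i}$. For $l=l(i,j)$, the interval $(i,j]$ contains a multiple of $8^l$, no multiple of $8^{l+1}$, and at most $8^{l+1-t}$ multiples of $8^t$ for each $t\le l$. Hence
\begin{equation}\label{eq:scales}
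 6(j-i+l)\le s_j-s_i\le60\cdot8^l.
\end{equation}
Our set consists of the points $\sum_{i<M}\sigma_ir_i(1,\gamma_i)\in\R\times\R^3$ with $\sigma\in\{0,1\}^M$.

Suppose that $\sigma$ and $\sigma'$ first differ at the index $i$. Let $\zeta=\sum_{t\ge1}e^{-6t}<1/400$. By \eqref{eq:scales}, the difference of the two corresponding points is $\theta\cdot(1,g)$, where $(1-\zeta)r_i\le|\theta|\le(1+\zeta)r_i$ and
\[
 \norm{g-\gamma_i}_\infty\le\frac1{1-\zeta}\sum_{j>i}e^{-6(j-i)}e^{-6l(i,j)}\,2h_{l(i,j)}
 \le\frac{2\zeta h_0}{1-\zeta}\le\frac{h_0}{100}.
\]
In particular $1\le|(1,g)|\le\sqrt2$, and the distance between the two points lies in $[r_i/2,2r_i]$.

Any three distinct points of the set can be named $x,x',y$ so that the words of $x$ and $x'$ first differ at an index $j$, while the word of $y$ first differs from both at an index $i<j$. The side $xx'$ is then the shortest side of the triangle. By the symmetry between $x$ and $x'$, it suffices to prove that
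\begin{equation}\label{eq:goal}
 |y-x'|^p\le|y-x|^p+|x-x'|^p.
\end{equation}
Let $l=l(i,j)$ and $t=|x-x'|/|y-x|$. Then $t<1$, and $\log(1/t)\le62\cdot8^l$ by \eqref{eq:scales}. The vectors $y-x$ and $x'-x$ are multiples of $(1,g)$ and $(1,g')$, where $|g-g'|\ge\frac25h_l-\frac1{50}h_0\ge h_l/3$. The angle $\varphi\in[0,\pi/2]$ between the lines they span satisfies
\[
 \sin\varphi=\frac{|(1,g)\wedge(1,g')|}{|(1,g)|\,|(1,g')|}\ge\frac{|g-g'|}2\ge\frac{h_l}6.
\]
It follows that
\[
 \kappa:=\frac{1-\cos\varphi}2\ge\frac{\sin^2\varphi}4\ge\frac{8^l}{144M}\ge64\eta\,8^l\ge\eta\Big(2+\log\frac1t\Big).
\]
By the law of cosines,
\[
 \frac{|y-x'|^2}{|y-x|^2}\le1+2t\cos\varphi+t^2\le\big(1+t(1-\kappa)\big)^2.
\]
Finally, the mean value theorem and the bound $p2^\eta\le e^{2\eta}$ give
\[
 \big(1+t(1-\kappa)\big)^p\le1+p2^\eta t(1-\kappa)\le1+te^{2\eta-\kappa}\le1+t^p.
\]
This proves \eqref{eq:goal}.
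\end{proof}

Choosing $q$ as large as possible, we get $\log N_E(4,\alpha)\ge c/(1-\alpha)$ for $\alpha$ close to $1$. For all other $\alpha$ a two-point set gives the same bound, after decreasing $c$.

Now let $n\ge4$, and take the Cartesian product of $\lfloor n/4\rfloor$ copies of such an $\alpha$-set in $\R^4$. In the $\ell_\infty$-sum of the copies of $\R^4$, the $p$-th power of the distance is a maximum of pseudometrics, so the product is an $\alpha$-set. This gives the lower bound in \eqref{eq:gen}. In the Euclidean sum, the $p$-th power of the distance is the $\ell_{2\alpha}$-sum of the same pseudometrics, which satisfies the triangle inequality when $\alpha\ge1/2$. This gives the lower bound in \eqref{eq:euc} and completes the proof of Theorem~\ref{thm:alpha}. \qed

\end{document}
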